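\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\vth}{v_{\text{th}}}
\newcommand{\Neq}{N_{\text{eq}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\title{Passing the factor-of-four limit of trap loading by light-induced atomic desorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Light-induced atomic desorption (LIAD) allows a magneto-optical trap to be loaded at high vapour pressure and then held at low pressure. According to the accepted rate-equation analysis, this can raise the product of atom number and lifetime by at most a factor of 4. We show theoretically that the limit can be exceeded in a cell with adsorbing walls. When the light is switched off abruptly, the fast atoms that cause trap loss leave the vapour long before the slow atoms that load the trap. From the nonlinear Boltzmann equation with a constant collision rate coefficient, we derive explicit upper and lower bounds on the resulting atom number. The attainable figure of merit grows at least in proportion to the sticking probability times the ratio of thermal speed to capture speed. When this product is large, we prove that a single abrupt switch-off is the best pulse sequence, and we obtain the optimum and the threshold for passing 4 in closed form. For an idealised rubidium cell the figure of merit is at least 9.9. The effect requires much higher peak pressures and much faster pressure recovery than present LIAD experiments have demonstrated.
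\end{abstract}

\section*{Introduction}

Compact sources of ultracold atoms often use one vacuum chamber both to load a magneto-optical trap (MOT) and to cool the sample further. The alkali vapour then supplies the atoms and also limits their lifetime. Since the capture rate and the alkali-induced loss rate are both proportional to the pressure, the stationary atom number cannot exceed a pressure-independent value $N_0$ \cite{Monroe}. The lifetime $\tau$ cannot exceed $1/\gamma$, where $\gamma$ is the loss rate caused by other gases. At constant pressure the largest product of the two is $N\tau=N_0/4\gamma$.

The compromise can be relaxed by modulating the pressure, either with pulsed dispensers \cite{Dugrain} or by light-induced atomic desorption (LIAD) from the walls \cite{AK,Atutov,Klempt,Telles,Mimoun}. The improvement is measured by the figure of merit $F=4\gamma N\tau/N_0$. Anderson and Kasevich \cite{AK} pointed out that ideal modulation gives $F=4$, and showed how a finite recovery time lowers this value. Torralbo-Campo \emph{et al.} \cite{TC} found the optimum for a pressure that rises by a factor $\eta$ during the pulse:
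\begin{equation}
F_{\text{rate}}=\frac{4\eta}{(1+\sqrt{\eta})^2}<4 .
\label{eq:old}
\end{equation}
They also deduced $F\simeq3.2$ and $3.1$ from the experiments of refs.~\cite{Telles,Mimoun}. Other studies of single chambers have examined the pumping and wall processes that govern pressure recovery \cite{Dugrain,Martin}. We know of no analysis of vapour modulation that gives $F>4$.

The bound $N\le N_0$ relies on one pressure controlling both capture and loss. Yet only atoms slower than the capture speed $v_c$ are trapped, while loss is caused by atoms near the thermal speed $\vth$, which is about ten times larger. On walls that adsorb efficiently, these two populations disappear at very different rates. The persistence of slow particles is familiar in the theory of collisionless gases \cite{AokiGolse,Bernou}, and pulsed beams are an established alternative to vapour loading \cite{Lasner}. The difficulty in a vapour cell is that an appreciable gain needs a density at which a slow atom typically collides before it reaches the trap. Collisions within the vapour must therefore be retained. Our contribution is to show that the gain survives them, and to determine its size.

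We first formulate a kinetic model whose stationary states reproduce the usual rate equation. We then bound the atom number after a switch-off and compare it with that from arbitrary pulse sequences. Lastly we optimise the figure of merit and evaluate it for a rubidium cell. The proofs are given in Methods.

\section*{Results}

\subsection*{Kinetic description of a LIAD-loaded MOT}

Consider a convex cell contained in the ball $|\bx|\le L$. We write the distribution of vapour atoms as $nM(\bv)\varphi(\bx,\bv,t)$, where $n$ is the stationary density under full illumination and
\[
M(\bv)=\pi^{-3/2}\vth^{-3}e^{-v^2/\vth^2},\qquad \vth=\sqrt{2k_BT/m}.
\]
Collisions are elastic, with a constant rate coefficient $K$ and any angular distribution. With $\Gamma=Kn$ and $\D=\partial_t+\bv\cdot\nabla$, the Boltzmann equation is
\begin{equation}
\D\varphi=\Gamma(\G-\rho\varphi),\qquad
\rho=\int M\varphi\,d\bv,\qquad
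\G=\int M(\bv_*)\,\overline{\varphi(\bv')\varphi(\bv_*')}\,d\bv_* .
\label{eq:boltz}
\end{equation}
Here $(\bv',\bv'_*)$ is a pair of velocities that scatters into $(\bv,\bv_*)$, and the bar averages over the scattering direction.

An atom striking the wall is adsorbed with probability $s>0$. With probability $r=1-s$ it is promptly re-emitted with a diffuse thermal distribution. The wall also releases stored atoms, uniformly and with the same distribution. For velocities leaving the wall,
\begin{equation}
\varphi=r\langle\varphi\rangle_w+s\,j(t),\qquad 1/\eta\le j(t)\le1,
\label{eq:wall}
\end{equation}
where $\langle\cdot\rangle_w$ averages over arriving velocities, weighted by the equilibrium flux. The emission $j$ equals $1$ under full illumination and $1/\eta$ in the dark. Any delayed release of adsorbed atoms is counted as part of $j(t)$.

For the MOT we use the standard capture model \cite{Monroe}. An atom is trapped when it enters a sphere of radius $w$ inside the cell with $v<v_c$, and the effect of the trap on the vapour is neglected. Let $R$ be the capture rate when $\varphi=1$, and let $\langle\cdot\rangle_c$ average over the entry points and velocities of the atoms captured in that state. Then
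\begin{equation}
\frac{dN}{dt}=R\langle\varphi\rangle_c-(\Gamma\rho+\gamma)N,
\label{eq:mot}
\end{equation}
with $\rho$ evaluated at the cloud. As in ref.~\cite{TC}, there is no separate two-body loss term, and $\gamma$ does not depend on the light.

For constant $j$, the function $\varphi=j$ solves equations (\ref{eq:boltz}) and (\ref{eq:wall}) exactly, and equation (\ref{eq:mot}) becomes the usual loading equation. In particular,
\begin{equation}
N_0=\frac{R}{\Gamma},\qquad \Neq=\frac{R}{\Gamma+\gamma},\qquad \frac1\tau=\gamma+\frac{\Gamma}{\eta},
\label{eq:stat}
\end{equation}
where $\Neq$ is the peak atom number and $\tau$ is the off-peak lifetime. Our $N_0$ is the ratio $\alpha/\beta$ of ref.~\cite{TC}.

Three time scales enter the dynamics. Let $\theta(\bx,\bv)$ be the time taken to reach $\bx$ from the wall in a straight line at velocity $\bv$. The slow atoms have the mean flight time
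\begin{equation}
t_c=\langle\theta\rangle_c\ \ge\ \frac{4\bar\ell}{3v_c},
\label{eq:tc}
\end{equation}
where $\bar\ell$ is the mean length of their paths from the wall to the capture sphere. We also write $t_c(t)=\langle\min(\theta,t)\rangle_c$, which approaches $t_c$ rapidly as $t$ grows. The removal of the thermal atoms is described by
\begin{equation}
t_1=\frac{L}{\vth}\left(\frac{2}{\sqrt\pi}+\sqrt\pi\,\frac rs\right),\qquad
t_2=\frac{L}{\vth}\left(\frac{2\sqrt2}{\sqrt\pi}+\sqrt\pi\,\frac rs\right).
\label{eq:t12}
\end{equation}

\subsection*{MOT atom number after the light is switched off}

Suppose that the light has been on long enough to give $\varphi=1$ and $N=\Neq$. From $t=0$ the emission decreases monotonically, and the atoms are counted at a time $t_f$. The switching time and the dark emission enter only through $t_j=\int_0^{t_f}j\,dt$. We assume that
\begin{equation}
\Gamma t_2\,e^{1+\Gamma t_j}<1,
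\label{eq:cond}
\end{equation}
and define $A>1$ and $\delta$ by
\begin{equation}
\ln A=\Gamma(t_j+At_2),\qquad \delta=\Gamma(t_j+At_1),
\label{eq:A}
\end{equation}
taking the smaller of the two roots for $A$. Our first result is
\begin{equation}
e^{-\delta-\gamma t_f}\left[\Neq+R\,t_c(t_f)\right]\ \le\ N(t_f)\ \le\ \Neq+ARt_c+\delta N_0 .
\label{eq:main}
\end{equation}

The term $Rt_c=N_0\Gamma t_c$ is the number of capturable atoms that are already travelling towards the trap when the light goes out. In the stationary state, their arrival only replaces trapped atoms that are lost in the meantime. After the switch-off most of that loss no longer occurs.

The quantity $\delta$ bounds the expected number of vapour collisions that any slow or trapped atom suffers before $t_f$. The thermal atoms are removed in a time of order $t_1$, so $\delta$ can be small even when $\Gamma t_c$ is large. Because $\delta$ depends on $t_f$ only through $t_j$, it already allows for the entire decay of the vapour that was present at $t=0$.

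\subsection*{Comparison with arbitrary pulse sequences}

One might hope to collect the extra atoms several times by using a train of pulses. Consider any emission $j(t)\in[1/\eta,1]$, starting from the stationary state that belongs to its initial value. Let $V$ be its total variation up to $t_f$, to which each on--off pulse contributes at most 2. If
\[
E=\Gamma t_2\,(V+4\Gamma t_f)\le\tfrac13,
\]
then at all times up to $t_f$
\begin{equation}
N\le\frac{\Neq+EN_0+(1+2E)\,e^{2E}Rt_c}{1-E}.
\label{eq:any}
\end{equation}

Now take the limit of well-separated speeds, $t_2/t_c\to0$, keeping $\Gamma t_c$, $\gamma t_c$, $\eta$, $t_f/t_c$ and $V$ fixed. Then $E\to0$, and no sequence gives more than
\begin{equation}
N_{\max}=\Neq+Rt_c .
\label{eq:Nmax}
\end{equation}
For a single abrupt switch-off $t_j=t_f/\eta$, and the lower bound in (\ref{eq:main}) tends to $e^{-t_f/\tau}[\Neq+Rt_c(t_f)]$. This approaches $N_{\max}$ when $t_c\ll t_f\ll\tau$. In this limit the abrupt switch-off is therefore optimal.

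\subsection*{Figure of merit beyond the factor of four}

Following ref.~\cite{TC}, we fix $\eta$ and use $x=\gamma\tau$ to label the off-peak alkali pressure. Equation (\ref{eq:stat}) gives $\Gamma=\eta\gamma(1-x)/x$. In the limit just described, equation (\ref{eq:Nmax}) then yields
\begin{equation}
F(x)=\frac{4\eta\,x(1-x)}{\eta(1-x)+x}+4\eta\gamma t_c\,(1-x).
\label{eq:Fx}
\end{equation}
The first term is the rate-equation result, and the second comes from the atoms in flight.

To maximise $F$, put $z=\eta(1-x)+x$, which runs from $1$ to $\eta$, and $k=1-(\eta-1)\gamma t_c$. Then
\[
F=\frac{4\eta}{(\eta-1)^2}\left(\eta+k-kz-\frac{\eta}{z}\right).
\]
This is concave in $z$. If $k>1/\eta$, which is equivalent to $\eta\gamma t_c<1$, its maximum lies at $z=\sqrt{\eta/k}$. Otherwise it increases over the whole interval. Hence
\begin{equation}
\sup_x F=
\begin{cases}
\dfrac{4\eta\,(\sqrt\eta-\sqrt k)^2}{(\eta-1)^2}, & \eta\gamma t_c\le1,\\[2ex]
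4\eta\gamma t_c, & \eta\gamma t_c\ge1 .
\end{cases}
\label{eq:Fopt}
\end{equation}
For $t_c=0$ this reduces to equation (\ref{eq:old}). It increases with $t_c$ and passes 4 exactly at
\begin{equation}
\eta\gamma t_c=1 .
\label{eq:thr}
\end{equation}
In the experiment of ref.~\cite{TC}, $\eta\gamma t_c$ is of order $10^{-3}$, so the new term is negligible there.

Above the threshold the supremum is approached as $x\to0$. This means $\Gamma\to\infty$, so at a finite speed ratio collisions eventually intervene. To find a gain that is guaranteed at any speed ratio, we return to (\ref{eq:main}) and choose $\Gamma=1/(2\sqrt e\,t_2)$. We take an abrupt switch-off, a good vacuum and a large modulation factor, in the sense that $\gamma t_f\to0$ and $\Gamma/\eta\gamma\to0$ with $t_f\gg t_c$. Then $\gamma\tau\to1$, $A\to\sqrt e$ and $\delta\le1/2$ in the limit. Using equation (\ref{eq:tc}) and $t_2\le\sqrt\pi L/s\vth$, we obtain
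\begin{equation}
F\ \ge\ \frac{4}{\sqrt e}+\frac2e\,\frac{t_c}{t_2}\ \ge\ 2.42+0.55\,s\,\frac{\bar\ell}{L}\,\frac{\vth}{v_c}.
\label{eq:scal}
\end{equation}
For any nonzero sticking probability, $F$ is thus unbounded as $\vth/v_c$ increases. The stationary limit scales as $N_0\simeq\sqrt\pi\,w^2v_c^4/K\vth^3$, whereas the atom number guaranteed by (\ref{eq:scal}) scales as $s\,w^2v_c^3/K\vth^2$. One power of the small ratio $v_c/\vth$ has been removed from the vapour-cell scaling law of ref.~\cite{Monroe}.

\subsection*{Application to a rubidium cell}

Table~\ref{tab} evaluates the lower bound in (\ref{eq:main}) for a spherical cell with $L=5$~cm and a concentric capture sphere with $w=0.7$~cm. We take $\vth=240$~m/s, $\gamma=0.24$~s$^{-1}$, $\eta=10^5$ and $t_f=15$~ms. The light is ramped down linearly in $20~\mu$s, so that $t_j\le10.2~\mu$s. For all four rows, substitution in equation (\ref{eq:A}) shows that $A\le1.66$. The best rate-equation value at the same $\eta$ is 3.97.

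\begin{table}[ht]
\centering
\begin{tabular}{ccccccccc}
\hline
$s$ & $v_c$ (m/s) & $\Gamma$ (s$^{-1}$) & $\gamma\tau$ & $t_c(t_f)$ (ms) & $\delta$ & $N/N_0$ & $F$ & $F$, delayed MOT\\
\hline
1 & 20 & 900 & 0.964 & $\ge3.00$ & $\le0.361$ & $\ge2.5$ & $\ge9.9$ & $\ge5.3$\\
1 & 10 & 900 & 0.964 & $\ge5.94$ & $\le0.361$ & $\ge4.4$ & $\ge16.9$ & $\ge12.3$\\
0.5 & 20 & 430 & 0.982 & $\ge3.00$ & $\le0.436$ & $\ge1.4$ & $\ge5.7$ & --\\
0.5 & 10 & 430 & 0.982 & $\ge5.94$ & $\le0.436$ & $\ge2.2$ & $\ge8.9$ & --\\
\hline
\end{tabular}
\caption{\textbf{Guaranteed performance within the model.} The entries are evaluations of the bounds (\ref{eq:main}) and (\ref{eq:gate}). Each row is compared with constant-pressure loading of the same MOT. The last column uses $t_d=0.8$~ms.}
\label{tab}
\end{table}

The lifetime and pressure quoted in ref.~\cite{TC} suggest $K\approx3\times10^{-9}$~cm$^3$/s. The first two rows then correspond to $n\approx3\times10^{11}$~cm$^{-3}$, or about $10^{-5}$~mbar. Such a vapour would absorb the cooling beams. With a Doppler-broadened cross section of about $5\times10^{-12}$~cm$^2$ per atom of natural rubidium, the optical depth is of order ten.

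It is therefore useful to have a bound that does not require the MOT to work during the pulse. If the MOT starts empty at a time $t_d$ after the switch-off, then
\begin{equation}
N(t_f)\ge e^{-\delta-\gamma t_f}R\,[\,t_c(t_f)-t_d\,].
\label{eq:gate}
\end{equation}
For $s=1$, a free-flight estimate shows that the resonant column density falls by a factor of about $\frac23(L/\vth t_d)^2$. This is 0.045 for $t_d=0.8$~ms, which leaves an optical depth below one. The last column of Table~\ref{tab} shows that $F$ still exceeds 4, even though every atom trapped during the pulse has been given up.

The bounds (\ref{eq:main}) and (\ref{eq:gate}) also hold for speed-dependent collisions, provided that the rate coefficient never exceeds $K$. They allow the trap loss coefficient $K_t$ to be smaller than $K$, as it is when glancing collisions fail to eject trapped atoms. In that case $\Gamma$ is replaced by $K_tn$ in equations (\ref{eq:mot}) and (\ref{eq:stat}) only. For $K_t=K/2$ the first row of the table becomes $F\ge6.4$. The optimality bound (\ref{eq:any}) is proved only for the constant-coefficient model.

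\section*{Discussion}

We have shown that the factor of 4 is a consequence of describing the vapour by a single pressure. Once the flight of the atoms is included, the peak atom number is supplemented by $Rt_c$. When the thermal and capture speeds are well separated, this is the most that any sequence of uniform light pulses can add, and equation (\ref{eq:Fopt}) replaces the optimum of ref.~\cite{TC}. At a finite speed ratio, the bound (\ref{eq:main}) guarantees a gain that grows as $s\vth/v_c$, with collisions in the vapour included to all orders. The lower bound gives no credit for slow atoms created in collisions, and we have not determined the optimum at densities beyond condition (\ref{eq:cond}).

These results are theoretical, and we know of no existing cell that has been shown to meet their conditions. Table~\ref{tab} needs a peak pressure about $10^4$ times that of ref.~\cite{TC}, whose own pressure increase saturates near $\eta=18$. Intense flashes have been used for LIAD \cite{Atutov}, and the vapour in our example amounts to only about $10^{-3}$ of a monolayer on the wall. The harder requirement is likely to be $\Gamma t_j\lesssim1$: the wall must stop emitting promptly and must retain the atoms that land on it. The fast recoveries reported so far are on the 100~ms scale \cite{Mimoun,Dugrain}, although the value in ref.~\cite{Mimoun} is only an upper limit. Measurements of sticking and re-emission with sub-millisecond resolution would show which surfaces are suitable.

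\section*{Methods}

\subsection*{Linear transport estimate}

The collision term in equation (\ref{eq:boltz}) is a bounded quadratic operator on bounded functions. Iteration along trajectories therefore gives a unique non-negative solution for as long as $\sup\varphi$ remains finite. The estimates below ensure this up to $t_f$.

We use the following comparison principle. Suppose that a bounded function $d$ obeys $\D d+cd\le0$ with $c\ge0$, that $d\le0$ initially, and that $d\le r\langle d\rangle_w$ on leaving the wall. Tracing each trajectory back to $t=0$ or to the wall gives $\sup d_+\le r\sup d_+$, where $d_+=\max(d,0)$. Hence $d\le0$.

Let $S$ be a sum of independent times $2L/v$, with each $v$ drawn from the equilibrium wall flux. Let the number of terms be $p=0,1,\dots$ with probability $sr^p$, and let $g(t)$ be the probability that $S>t$. Then $g$ is non-increasing and equals 1 for $t<0$. Since $\langle2L/v\rangle_w=\sqrt\pi L/\vth$,
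\[
g(t)=r\langle g(t-2L/v)\rangle_w\quad(t\ge0),\qquad
\int_0^\infty g\,dt=t_w\equiv\frac rs\,\frac{\sqrt\pi L}{\vth}.
\]

Suppose that $u$ vanishes initially, obeys $u=r\langle u\rangle_w$ on leaving the wall, and satisfies $\D u\le d\mu/dt$. Here $\mu(t)$ is non-decreasing, starts from zero and may have jumps. Then
\begin{equation}
u(\bx,\bv,t)\le H_t(\theta(\bx,\bv)),\qquad H_t(\theta)=\int_{[0,t]}g(t-t'-\theta)\,d\mu(t').
\label{eq:H}
\end{equation}
Indeed, $g(t-t'-\theta)$ equals 1 inside the cell at $t=t'$, and it is constant along trajectories because $\D\theta=1$. On leaving the wall it equals $g(t-t')$, which is at least $r\langle g(t-t'-\theta)\rangle_w$ because $\theta\le2L/v$. The comparison principle applied to $u-H_t(\theta)$ gives (\ref{eq:H}).

The function $H_t$ is non-decreasing in $\theta$, and
\begin{equation}
0\le H_t\le\mu(t),\qquad \int_0^tH_{t'}(\theta)\,dt'\le\mu(t)\,(\theta+t_w).
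\label{eq:Hint}
\end{equation}
Define $\omega_1(t)=\int MH_t(L/v)\,d\bv$ and $\omega_2(t)=\int MH_t(\sqrt2L/v)\,d\bv$. Because $\int Mv^{-1}d\bv=2/(\sqrt\pi\,\vth)$, we have
\begin{equation}
H_t(0)\le\omega_1\le\omega_2,\qquad \int_0^t\omega_i\,dt'\le\mu(t)\,t_i\quad(i=1,2).
\label{eq:om}
\end{equation}

\subsection*{Estimates of the density and of the collision term}

If $\theta(\bx,\bv)\ge h>0$, then $|\bx-\bv h|\le L$, so $\bv$ lies in a ball of radius $L/h$. The Maxwellian weight of a ball is largest when the ball is centred at the origin \cite{TWA}. The event $\theta\ge h$ is therefore no more probable than the event $L/v\ge h$. Since $H_t$ is non-decreasing, $\int MH_t(\theta)\,d\bv\le\omega_1$.

For collisions we use an identity that also underlies the near-vacuum theory of Illner and Shinbrot \cite{IS}. Conservation of momentum and energy gives
\[
|\bx-\bv h|^2+|\bx-\bv_*h|^2=|\bx-\bv'h|^2+|\bx-\bv_*'h|^2 .
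\]
Let $\theta_{\min}$ be the smaller of $\theta(\bx,\bv')$ and $\theta(\bx,\bv'_*)$. If $\theta_{\min}\ge h$, the right-hand side is at most $2L^2$. Then $\bv_*$ lies in the ball of radius $\sqrt2L/h$ centred at $\bx/h$, whatever the values of $\bv$ and of the scattering direction. The previous argument gives $\int M(\bv_*)\overline{H_t(\theta_{\min})}\,d\bv_*\le\omega_2$.

Now suppose that $\varphi\le j+H_t(\theta)$ and $\varphi\le a$ at time $t$. Then $\varphi(\bv')\varphi(\bv'_*)\le a[j+H_t(\theta_{\min})]$, and so
\begin{equation}
\rho\le j+\omega_1,\qquad \G\le a\,(j+\omega_2).
\label{eq:geo}
\end{equation}
In the same way, $\varphi\ge j-H_t(\theta)$ implies $\rho\ge j-\omega_1$.

\subsection*{Proof of the switch-off bounds}

Put $q(t)=\Gamma\sup_{\bx,\bv}\G$ and $a(t)=1+\int_0^tq\,dt'$. The function $u=\varphi-j$ vanishes initially and obeys $u=r\langle u\rangle_w$ at the wall. It also satisfies $\D u\le q-dj/dt$, so (\ref{eq:H}) applies with $\mu=a-j$. Thus
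\[
\varphi\le j+H_t(\theta)\le a .
\]
Equation (\ref{eq:geo}) gives $da/dt\le\Gamma a(j+\omega_2)$. Dividing by $a$, integrating and using (\ref{eq:om}) with $\mu\le a$, we find
\[
\ln a(t)\le\Gamma\,[\,t_j+a(t)\,t_2\,]\qquad(t\le t_f).
\]
Under condition (\ref{eq:cond}), the concave function $\ln a-\Gamma(t_j+at_2)$ is negative at $a=1$ and positive at its maximum $a=1/\Gamma t_2$. It has two roots, and the last inequality fails between them. Since $a(t)$ is continuous and starts at 1, it cannot pass the smaller root $A$. Equations (\ref{eq:om}) and (\ref{eq:geo}) now give
\begin{equation}
\Gamma\int_0^{t_f}\sup_{\bx}\rho\,dt\le\Gamma(t_j+At_1)=\delta .
\label{eq:dose}
\end{equation}

For the lower bound, we discard the non-negative term $\G$ and keep only atoms that were already in flight at $t=0$. This gives
\[
\langle\varphi\rangle_c(t)\ge\langle\mathbf 1_{\theta>t}\rangle_c\,
\exp\Big(-\Gamma\int_0^t\sup_{\bx}\rho\,dt'\Big).
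\]
In the solution of equation (\ref{eq:mot}), this attenuation before capture multiplies the survival factor from $t$ to $t_f$. By (\ref{eq:dose}) their product is at least $e^{-\delta-\gamma t_f}$, and the same factor applies to the $\Neq$ atoms trapped initially. Since $\int_0^{t_f}\langle\mathbf 1_{\theta>t}\rangle_c\,dt=t_c(t_f)$, the lower bound in (\ref{eq:main}) follows. Starting with an empty trap at $t_d$ and using $t_c(t_d)\le t_d$ gives (\ref{eq:gate}).

For the upper bound, we drop all losses from equation (\ref{eq:mot}) and use (\ref{eq:Hint}):
\[
N(t_f)\le\Neq+R\,[\,t_j+A(t_c+t_w)\,]\le\Neq+ARt_c+\delta N_0 .
\]
Only upper bounds on the collision rates have been used, which justifies the extension to speed-dependent coefficients and to $K_t<K$.

\subsection*{Proof of the bound for arbitrary pulse sequences}

Consider first an interval $[0,t_*]$, with $t_*\le t_f$, on which $\varphi\le2$. There $|\D\varphi|\le4\Gamma$. Applying (\ref{eq:H}) to $\pm(\varphi-j)$, with $d\mu=|dj|+4\Gamma\,dt$, gives $|\varphi-j|\le H_t(\theta)$. Write $\omega=\omega_2$, so that $\Gamma\int\omega\,dt\le E$ by (\ref{eq:om}). In this subsection let $a(t)=\max(1,\sup_{\bx,\bv}\varphi)$. The estimates $\G\le a(j+\omega)$ and $\rho\ge j-\omega$ give
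\begin{equation}
\D\varphi\le\Gamma j\,(a-\varphi)+2\Gamma a\omega .
\label{eq:Dphi}
\end{equation}

Put $b(t)=1+2\Gamma\int_0^ta\omega\,dt'$ and $y=\varphi-b$. Then $\D y+\Gamma jy\le\Gamma(a-b)_+$. Moreover $y\le0$ initially, and $y\le r\langle y\rangle_w$ at the wall because $j\le b$. The comparison principle gives $y\le\Gamma\int_0^t(a-b)_+\,dt'$, so the same integral bounds $(a-b)_+$. By Gronwall's inequality $a\le b$. Hence $db/dt\le2\Gamma\omega b$, and
\[
\varphi\le B\equiv e^{2E}\le e^{2/3}<2 .
\]
Since $\sup\varphi$ grows at a bounded rate, it cannot reach 2, and the estimate holds up to $t_f$.

We next follow the shortfall $\psi=B-\varphi\ge0$ of atoms on their way to the trap. Define
\[
W(t)=R\Big\langle\int_0^{\theta}\psi(\bx-\bv h,\bv,t)\,dh\Big\rangle_c ,\qquad 0\le W\le BRt_c .
\]
Equation (\ref{eq:Dphi}) implies $\D\psi\ge-\Gamma j\psi-2\Gamma B\omega$. At the wall, $\psi\ge B-j-H_t(0)\ge B-j-\omega$. Integrating along each path gives the first of the following inequalities, and equation (\ref{eq:mot}) gives the second:
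\begin{align*}
dW/dt&\ge R(B-j-\omega)-R\langle\psi\rangle_c-\Gamma jW-2\Gamma\omega BRt_c,\\
dN/dt&\le RB-R\langle\psi\rangle_c-(\Gamma j+\gamma)N+\Gamma\omega N .
\end{align*}

Let $Y=N-W-\Neq$, which is initially non-positive. We subtract the two inequalities and use $W\ge0$, together with $Rj-(\Gamma j+\gamma)\Neq=(j-1)\gamma\Neq\le0$. This leaves
\[
dY/dt\le-(\Gamma j+\gamma)Y+\Gamma\omega\,(N_0+N+2BRt_c).
\]
If $\hat N$ is the largest value of $N$ up to $t_f$, integration gives $Y\le E(N_0+\hat N+2BRt_c)$. Therefore
\[
\hat N\le\Neq+BRt_c+E\,(N_0+\hat N+2BRt_c),
\]
which rearranges to (\ref{eq:any}).

\subsection*{Flight time of the capturable atoms}

Write $\theta=\ell/v$. In the average $\langle\cdot\rangle_c$ the path length $\ell$ is independent of the speed, whose density is proportional to $v^3e^{-v^2/\vth^2}$ on $(0,v_c)$. Dropping the Gaussian factor shifts weight to higher speeds, and so lowers the mean of $\min(\ell/v,t)$. Integration with the density $4v^3/v_c^4$ gives
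\[
t_c(t)\ge\frac{4\bar\ell}{3v_c}-\frac{\ell_{\max}^4}{3v_c^4t^3},
\]
where $\ell_{\max}$ is the longest path. Equation (\ref{eq:tc}) follows as $t\to\infty$.

For concentric spheres, a path with impact parameter $\xi$ has $\ell=\sqrt{L^2-\xi^2}-\sqrt{w^2-\xi^2}\le L$, and $\xi^2$ is uniformly distributed on $(0,w^2)$. Thus
\[
\bar\ell=\frac{2}{3w^2}\left[L^3-(L^2-w^2)^{3/2}\right]-\frac{2w}{3},
\]
which is 4.509~cm for the dimensions used in Table~\ref{tab}.

\end{document}
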